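\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The thermal shift of the mass limit of Bose-Einstein condensate stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically how the general relativistic mass limit of a Bose-Einstein condensate star in thermal equilibrium changes at low temperature. The limit increases as $T^{7/2}$. The shift is produced in a thin layer at the surface, and its coefficient is a closed expression in the boson mass and in the mass and radius of the cold limiting star. We derive this law, with error estimates, for the relativistic Bogoliubov gas and for the Hartree-Fock gas, where we also obtain the next term, of order $T^5$. It replaces the decrease proportional to $T^{3/2}$ inferred earlier from a Newtonian model. The maximum particle number grows as well, so that the heaviest warm stars lose their equilibrium upon cooling.
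\end{abstract}

\maketitle

\section{Condensate stars and their mass limit}
\label{sec:intro}

A repulsive interaction allows a Bose-Einstein condensate (BEC) to support a mass of stellar size against its own gravity \cite{CSW}. Such objects serve as models for dark compact stars and, with neutron pairs in the role of the bosons, for neutron stars \cite{CH}. The prediction most easily compared with observations is the largest mass they can carry. As compact stars are born hot, one would like to know how this limit depends on temperature.

Gruber and Pelster \cite{GP} addressed the question with a semi-classical Hartree-Fock theory in Newtonian gravity. Their equations have no mass limit of their own, so they imposed one by asking that the star be larger than its Schwarzschild radius. A fit to their numerical solutions then gave a limit of $2.3\,M_\odot$ which decreases by a term proportional to $T^{3/2}$.

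Later studies integrated the Tolman-Oppenheimer-Volkoff (TOV) equations numerically with equations of state at fixed temperature, for static \cite{Lat}, magnetized \cite{Qui} and rotating \cite{Asw} stars. All of them found the maximum mass almost unchanged. Kremer and Ek\c{s}i \cite{KE} treated stars of prescribed entropy, with the thermal pressure of an ideal gas. In thermal equilibrium, however, it is the redshifted temperature that is uniform. This condition was imposed for free bosons by Bili\'c and Nikoli\'c \cite{BN}, and recently for interacting bosons by Marks \emph{et al.} \cite{Marks}, whose work is the closest to ours. They couple a scalar field to phonons in the interior and to a Boltzmann gas outside. Numerically they find a shell of thermal pressure around the star, as well as evidence for a maximum temperature of stable stars. Numerical models of ordinary neutron stars in thermal equilibrium are also sensitive to their outer layers \cite{Bur}. To our knowledge, an analytic law for the thermal shift of the mass limit of an interacting condensate star in equilibrium has not been given.

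A hint comes from the laboratory. Giorgini, Pitaevskii and Stringari showed that the low-temperature thermodynamics of a trapped condensate is governed by excitations near its boundary, which leads to a thermal energy proportional to $T^{7/2}$ \cite{GPS,Dal}. We take this mechanism from them. In a star the trap is generated by the gas itself, and the task is to find the response of the gravitational field at the point where the sequence of equilibria turns over.

\subsection{Cold stars}

For bosons of mass $m$ and scattering length $a>0$, the cold equilibria in the Thomas-Fermi limit form a one-parameter sequence. Its mass reaches a maximum $M_*$ at a radius $R_*$, both of which scale with
\begin{equation}
 \ell=\sqrt{\frac{\hbar^2a}{Gm^3}}\,.
\end{equation}
The Gross-Pitaevskii equation of state, with the interaction energy included in the energy density, gives $GM_*/c^2=0.4104\,\ell$ and $R_*=1.914\,\ell$ \cite{Cha}. The relativistic scalar field with quartic interaction gives $0.307\,\ell$ and $1.923\,\ell$ \cite{CH}. We take the existence of these maxima, and their values, from the literature.

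\subsection{Warm stars: main result and outline}

Let $T_s$ be the local temperature at the surface, by which we mean the sphere where the local chemical potential equals $mc^2$. Let $\lambda_s=(2\pi\hbar^2/mk_BT_s)^{1/2}$ and $C=GM_*/R_*c^2$. We show that, to leading order at low temperature,
\begin{equation}\label{eq:main}
 M_{\rm max}(T_s)-M_*\simeq 4\pi\alpha\,(1-2C)(4-7C)\,
 \frac{R_*^5}{G^2M_*^2}\,\frac{(k_BT_s)^2}{m\lambda_s^3}\;\propto\;+\,T_s^{7/2}\,.
\end{equation}
For the Hartree-Fock gas of Ref.~\cite{GP} we find $\alpha=2\zeta(7/2)$, with a remainder of order $T_s^5$ whose coefficient we also calculate. For the relativistic Bogoliubov gas, which contains the phonons that Hartree-Fock theory lacks, $\alpha=4\zeta(7/2)$ and the remainder is $O(T_s^4)$. There is no expansion in the strength of gravity. The interaction and the interior of the star enter Eq.~\eqref{eq:main} only through $M_*$ and $R_*$.

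Section~\ref{sec:eq} sets up the equilibrium problem and deals with the regimes away from the surface. In Section~\ref{sec:layer} we solve the equations in the surface layer. Section~\ref{sec:astro} contains the consequences for the size, the maximum mass and the maximum particle number, and Section~\ref{sec:concl} our conclusions. The statistical mechanics of the two gases is worked out in the appendix. We set $G=c=\hbar=k_B=1$ except in numerical estimates.

\section{Relativistic equilibrium at finite temperature}
\label{sec:eq}

Like Ref.~\cite{GP}, we treat the matter as locally homogeneous. Near the surface this requires $T_s\gg(mg_s^2)^{1/3}$, with $g_s$ the surface gravity, a scale of about one kelvin for a neutron star. All limits below are taken within this description.

\subsection{Structure equations}

The matter is specified by its pressure $P(\mu,T)$, where $\mu$ includes the rest mass. The densities of particles, entropy and energy are $n=\partial_\mu P$, $s=\partial_TP$ and $\varepsilon=\mu n+Ts-P$. In equilibrium both $T\sqrt{-g_{tt}}$ and $\mu\sqrt{-g_{tt}}$ are constant \cite{Tol,Kle}. We can therefore write
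\begin{equation}
 \mu=m\,e^{h(r)}\,,\qquad T=T_s\,e^{h(r)}\,,\qquad \tau=\frac{T_s}{m}\,,
\end{equation}
and $\tau$ is our small parameter. Inside a given star the pressure is a function of $h$ alone,
\begin{equation}
 p(h)=P(me^h,T_se^h)=p_0(h)+\delta p(h)\,,\qquad p'=\varepsilon+p\,.
\end{equation}
A prime denotes $d/dh$, and the subscript $0$ on stellar quantities refers to $\tau=0$. The TOV equations read
\begin{equation}\label{eq:TOV}
 \frac{dM}{dr}=4\pi r^2\varepsilon\,,\qquad
 \frac{dh}{dr}=-\frac{M+4\pi r^3p}{r(r-2M)}\,,\qquad M(0)=0\,,\quad h(0)=h_c\,.
\end{equation}

The cold pressure of a repulsive condensate vanishes for $h\le0$. For $h\geq0$ it is twice continuously differentiable and starts as $h^2$, so that $p_0'$ is Lipschitz continuous across $h=0$. The cold star ends at $h=0$. We denote its radius and total mass by $R$ and $M_0$, and put
\begin{equation}
 C=M_0/R\,,\qquad z=\sqrt{1-2C}\,.
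\end{equation}
We let $h_c>0$ vary in a compact interval $\mathcal I$ in which the only stationary point of $M_0(h_c)$ is a nondegenerate interior maximum at $h_*$. All estimates will be uniform on $\mathcal I$. Finally we fix a small number $b>0$, independent of $\tau$, with $2b<\min(h_c,-\ln z)$ on $\mathcal I$. It divides the star into an inner regime $h>b$, a surface layer $|h|\le b$ and an outer regime $h<-b$.

\subsection{Thermal pressure}
\label{sec:pressure}

Let $g=4\pi a/m$ and $\lambda=(2\pi/mT)^{1/2}$. Our first model is the Hartree-Fock (HF) gas,
\begin{equation}\label{eq:PHF}
 P=\max_{n_c,\,n_{\rm th}\ge0}\Big[(\mu-m)(n_c+n_{\rm th})
 -g\Big(\frac{n_c^2}{2}+2n_cn_{\rm th}+n_{\rm th}^2\Big)
 -\frac{T}{\lambda^3}\,\varphi(\lambda^3n_{\rm th})\Big]\,.
\end{equation}
Here $n_c$ and $n_{\rm th}$ are the condensate and thermal densities, and $T\varphi/\lambda^3$ is the free energy density of the ideal Bose gas. The conditions for an extremum are the self-consistency equations of Ref.~\cite{GP}. Where they have several solutions, Eq.~\eqref{eq:PHF} selects the stable one. The cold pressure is $p_0=m^2(e^h-1)^2/2g$ for $h>0$.

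Our second model is the complex scalar field with quartic interaction and Bogoliubov (B) excitations. Here $p_0=m^2(e^{2h}-1)^2/8g$ for $h>0$, and
\begin{equation}\label{eq:PB}
 \delta p=-T\sum_\pm\int\frac{d^3k}{(2\pi)^3}\ln\big(1-e^{-\omega_\pm/T}\big)\,.
\end{equation}
The spectrum is $\omega_\pm=\sqrt{k^2+m^2}\pm\mu$ for $\mu\le m$, while for $\mu>m$ it is \cite{Kap}
\begin{equation}\label{eq:spec}
 \omega_\pm^2=k^2+3\mu^2-m^2\pm\sqrt{4\mu^2k^2+(3\mu^2-m^2)^2}\,.
\end{equation}
The full dispersion relation keeps $\delta p$ finite at the surface, where the pure phonon pressure diverges.

The gravitational part of our argument uses only the following properties, which the appendix establishes for both gases.
\begin{itemize}
\item[(i)] For $|h|\le b$, $\delta p$ is Lipschitz continuous in $h$ at each $\tau$, convex in $\tau$, and obeys
\begin{equation}\label{eq:bound}
 0\le\delta p\le{\rm const}\cdot\tau^{5/2}\,(1+|h|/\tau)^{-3/2}\,.
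\end{equation}
\item[(ii)] For $b/2\le h\le\max\mathcal I$, $p$ is twice continuously differentiable, and $\delta p$, $\delta p'$ and $Ts$ are $O(\eta)$, where $\eta=O(\tau^4)$. For the HF gas $\eta$ is exponentially small in $1/\tau$.
\item[(iii)] For $h\le-b$, the quantities $p$, $\mu n$ and $Ts$ are $O(e^{-\kappa/\tau})$ with some $\kappa>0$.
\end{itemize}
The central quantity will be the thermal pressure integrated across the layer,
\begin{equation}
 W(\tau)=\int_{-b}^b\delta p\,dh\,.
\end{equation}
From Eq.~\eqref{eq:bound} we have
\begin{equation}\label{eq:moments}
 W=O(\tau^{7/2})\,,\qquad\int_{-b}^b|h|\,\delta p\,dh=O(\tau^4)\,,\qquad
 \int_{-b}^b\delta p^2\,dh=O(\tau^6)\,.
\end{equation}
With $P_s=T_s/\lambda_s^3\propto\tau^{5/2}$, the appendix gives more precisely
\begin{equation}\label{eq:W}
 W=\alpha\,\tau P_s+O(\tau^4)\,,\qquad \alpha_{\rm HF}=2\zeta(7/2)\,,\quad\alpha_{\rm B}=4\zeta(7/2)\,.
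\end{equation}

\subsection{Inner regime}
\label{sec:inner}

We compare the warm and the cold star with the same $h_c$. In terms of $\bar\rho=M/r^3$, Eq.~\eqref{eq:TOV} becomes
\begin{equation}
 \bar\rho(r)=4\pi\int_0^1t^2\,\varepsilon\big(h(tr)\big)\,dt\,,\qquad
 \frac{dh}{dr}=-r\,\frac{\bar\rho+4\pi p}{1-2r^2\bar\rho}\,,
\end{equation}
which is regular at the center. Let $d(r)$ be the maximum of $|h-h_0|$ on $[0,r]$. By (ii) and the Lipschitz continuity of $\varepsilon_0$ and $p_0$, both $\bar\rho$ and $p$ differ from their cold values by $O(d+\eta)$ as long as $h\geq b/2$. Hence $d(r)\le{\rm const}\int_0^r(d+\eta)\,dr$, and Gronwall's inequality gives $d=O(\eta)$ out to the radius where $h_0=3b/4$.

Since $dh_0/dr\ne0$ at $h_0=b$, the radius at which $h=b$ changes by $O(\eta)$. The same then holds for the mass, the particle number and the other volume integrals over the inner regime used below.

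\subsection{Outer regime}

For $\tau>0$ the pressure is positive at every finite $h$, so the thermal cloud has no edge. An asymptotically flat solution does not exist either, because $h$ would tend to a constant and $\varepsilon$ to a positive value. This is the familiar property of isothermal spheres, and as usual \cite{BN} we enclose the star by a wall of radius $r_w$.

The position of the wall does not matter. Fix any $r_1$ larger than the cold radii on $\mathcal I$, take $b$ so small that the cold exterior solutions reach $h=-2b$ inside $r_1$, and let
\begin{equation}\label{eq:wall}
 r_1\le r_w\le r_1\,e^{\kappa/4\tau}\,.
\end{equation}
By (iii) the outer regime contributes $O(r_w^3e^{-\kappa/\tau})=O(e^{-\kappa/4\tau})$ to $M+4\pi r^3p$. Consequently $2M/r$ stays away from $1$, and $h$ decreases and remains bounded up to the wall. The contributions to the mass, to the particle number $N$ and to the entropy $S$ are thus exponentially small. We drop such terms from now on and evaluate all global quantities at $h=-b$.

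\section{Analytic solution in the surface layer}
\label{sec:layer}

Temperature is not a small perturbation of the density in the layer. At $h\sim\tau$ the thermal density is of order $\tau^{3/2}$, it dominates where the condensate ends, and in both models it is discontinuous. We therefore first remove the energy density from the structure equations.

\subsection{Change of variables}

Following Lindblom \cite{Lin}, we use $h$ as the independent variable. In addition we define
\begin{equation}
 f=\sqrt{1-\frac{2M}{r}}\,,\qquad w=\frac{M+4\pi r^3p}{rf}\,,\qquad y=f+w\,,\qquad q=8\pi r^2p\,.
\end{equation}
These definitions imply $2wf=1-f^2+q$, or equivalently
\begin{equation}\label{eq:constraint}
 y^2=1+q+w^2\,.
\end{equation}
The TOV equations take the form
\begin{equation}\label{eq:rf}
 (\ln r)'=-\frac fw\,,\qquad f'=-f+\frac{4\pi r^2(\varepsilon+p)}{w}\,.
\end{equation}
Differentiating Eq.~\eqref{eq:constraint} with $w=y-f$ gives $2fy'=q'-2wf'$. Since $q'=-2qf/w+8\pi r^2(\varepsilon+p)$, the terms containing $\varepsilon$ cancel, and we are left with
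\begin{equation}\label{eq:system}
 (\ln r)'=1-\frac yw\,,\qquad y'=w-\frac qw\,,\qquad w=\sqrt{y^2-1-q}\,.
\end{equation}
The steps are reversible while $f,w>0$. For $X=(\ln r,y)$ this is a system $X'=F(X,p(h))$ with a smooth function $F$. It contains $p$ but not $p'$, so jumps of the density need no special treatment.

For $p=0$ the system has two first integrals. With $v=\sqrt{y^2-1}$ they are
\begin{equation}\label{eq:integrals}
 \mathcal M=rv\,(y-v)\,,\qquad Z=e^h(y-v)\,.
\end{equation}
Indeed, $v=w$ in vacuum, so that $\mathcal M=rwf=M$ and $Z=e^hf$, which is constant by Eq.~\eqref{eq:rf}. For the cold star $Z=z$. For the warm star, $\mathcal M$ at $h=-b$ is the total mass, and $Z$ at $h=-b$ is the redshift factor of the surface.

\subsection{Response of mass and redshift}

On $[-b,b]$ the cold solution $X_0(h)$, continued by the Schwarzschild exterior, stays in a compact set on which $f,w>0$. For $\Delta X=X-X_0$, Section~\ref{sec:inner} gives $\Delta X(b)=O(\eta)$. As $\delta p$ is uniformly small, Gronwall's inequality shows that the warm solution exists across the layer, with
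\begin{equation}\label{eq:gronwall}
 |\Delta X(h)|\le{\rm const}\,\Big(\eta+\int_h^b\delta p\,d\tilde h\Big)=O(\tau^{7/2})\,.
\end{equation}
The same two estimates, applied to a pair of cold stars, show that $R$ and $M_0$ are Lipschitz continuous in $h_c$.

Let $A=\partial_XF$ and $B=\partial_pF$, evaluated on the cold solution. By Taylor's theorem
\begin{equation}
 \Delta X'=A\,\Delta X+B\,\delta p+O(|\Delta X|^2+\delta p^2)\,.
\end{equation}
Let the row vector $\psi$ solve $\psi'=-\psi A$ with $\psi(-b)=\partial_X\mathcal M$. Then $(\psi\,\Delta X)'=\psi B\,\delta p$ up to the same error, and $\psi\,\Delta X$ at $h=-b$ is the change of mass up to $O(|\Delta X|^2)$. Integrating across the layer and using Eq.~\eqref{eq:moments}, we obtain
\begin{equation}\label{eq:response}
 M-M_0=\int_{-b}^bK(h)\,\delta p(h)\,dh+O(\eta+\tau^6)\,,\qquad K=-\psi B\,.
\end{equation}
Because $p_0'$ is Lipschitz continuous, so is $K'$, also across $h=0$. We may therefore calculate $K(0)$ and $K'(0)$ from the outside.

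For $h\le0$ the cold star is vacuum. The gradient of a first integral solves the adjoint equation, so $\psi=\partial_X\mathcal M$ on this whole range. Equations~\eqref{eq:system} and \eqref{eq:integrals} give there
\begin{equation}
 B=-4\pi r^2\Big(\frac{y}{w^3},\,\frac3w\Big)^{\sf T},\qquad
 \partial_X\mathcal M=M_0\Big(1,\,\frac f{w^2}\Big),\qquad
 \partial_X\ln Z=\Big(0,\,-\frac1w\Big)\,.
\end{equation}
Thus $K=4\pi r^2M_0(y+3f)/w^3$. With $C_h=M_0/r_0(h)$ we have $f^2=1-2C_h$, $w=C_h/f$ and $y+3f=(4-7C_h)/f$, and hence
\begin{equation}\label{eq:K}
 K(h)=4\pi M_0^3\,\frac{(1-2C_h)(4-7C_h)}{C_h^5}\,,\qquad C_h'=1-2C_h\qquad(h\le0)\,.
\end{equation}
The same argument applies to $\ln Z$, whose kernel for $h\le0$ is $-12\pi r^2/w^2$. By Eq.~\eqref{eq:moments}, replacing the kernels by their values at $h=0$ costs $O(\tau^4)$. In terms of
\begin{equation}
 J=\frac{4\pi R^3z}{C}\,W
\end{equation}
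the results are
\begin{equation}\label{eq:MZ}
 M-M_0=\frac{4-7C}{C}\,zJ+O(\tau^4)\,,\qquad \ln\frac Zz=-\frac{3zJ}{M_0}+O(\tau^4)\,.
\end{equation}

\subsection{Entropy and particle number}

Equations~\eqref{eq:rf} and \eqref{eq:system} give $(rwe^{-h})'=-4\pi r^3e^{-h}(\varepsilon+3p)/w$, while the proper volume element is $dV=4\pi r^3|dh|/w$. Moreover $e^{-h}(\varepsilon+3p)=mn+T_ss+2e^{-h}p$. Integration from the center to $h=-b$ therefore yields Tolman's mass formula in the form
\begin{equation}\label{eq:tolman}
 \frac MZ=mN+T_sS+2Q\,,\qquad Q=\int e^{-h}p\,dV\,.
\end{equation}
We evaluate the changes of $Q$ and $S$, to which the inner regime contributes $O(\eta)$ in Eq.~\eqref{eq:tolman}.

In the layer write $e^{-h}dV=U|dh|$. Then $U=U_0(h)+O(|\Delta X|+\delta p)$, where $U_0$ is Lipschitz continuous and $U_0(0)=4\pi R^3z/C$. By Eq.~\eqref{eq:moments}, $\int U\delta p\,dh=J+O(\tau^4)$. The remaining term $\int p_0(U-U_0)\,dh$ is bounded by a multiple of $\int_0^b(h\,\delta p+|\Delta X|)\,dh$, which is $O(\tau^4)$ by Eqs.~\eqref{eq:gronwall} and \eqref{eq:moments}. Hence
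\begin{equation}\label{eq:Q}
 Q-Q_0=J+O(\tau^4)\,.
\end{equation}

For the entropy we use $Ts=\tau\,\partial_\tau\delta p$ at fixed $h$. Convexity gives $0\le Ts\le\delta p|_{2\tau}$, so $Ts$ obeys the bound \eqref{eq:bound} too. It follows that $T_sS=U_0(0)\,\tau\,dW/d\tau+O(\tau^4)$. The function $W$ is convex, so its derivative lies between the difference quotients taken from $\tau$ to $(1\pm\theta)\tau$. Inserting Eq.~\eqref{eq:W} and letting first $\tau$ and then $\theta$ tend to zero, we find
\begin{equation}\label{eq:S}
 T_sS=\tfrac72J+o(\tau^{7/2})\,.
\end{equation}

By Eq.~\eqref{eq:MZ}, the left-hand side of Eq.~\eqref{eq:tolman} changes by $(4-7C)J/C+3J$. Subtracting the contributions \eqref{eq:Q} and \eqref{eq:S} leaves
\begin{equation}\label{eq:N}
 m(N-N_0)=\frac{8-19C}{2C}\,J+o(\tau^{7/2})\,.
\end{equation}
The first law $dM=Z(m\,dN+T_s\,dS)$ has not been used and provides a check. Integrated at fixed $h_c$, it requires $M-M_0\simeq zm(N-N_0)+\frac52zJ$, which Eqs.~\eqref{eq:MZ} and \eqref{eq:N} satisfy.

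\section{Astrophysical implications}
\label{sec:astro}

\subsection{Size of the condensate}

In the HF gas the condensate ends at $h_e=4\zeta(3/2)(a/\lambda_s)\tau+O(\tau^2)$, as shown in the appendix. By Eq.~\eqref{eq:gronwall} the function $r(h)$ differs from the cold one only by $O(\tau^{7/2})$, and $(\ln r_0)'=-(1-2C)/C$ at $h=0$. The condensate radius is therefore
\begin{equation}\label{eq:Rc}
 R_{\rm cond}=R\left[1-4\zeta(3/2)\,\frac{1-2C}{C}\,\frac{a}{\lambda_s}\,\tau+O(\tau^2)\right].
\end{equation}
The condensate thus shrinks by a term proportional to $T_s^{3/2}$, which is the exponent suggested by the fits of Ref.~\cite{GP}. The total radii tabulated there exceed the condensate radii by a constant, and the Schwarzschild criterion passes their temperature dependence on to the mass limit. Equation~\eqref{eq:Rc}, however, describes the motion of a phase boundary through a gravitational field that is unchanged at this order. It has no counterpart in the mass at the turning point.

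\subsection{Maximum mass}

We define $M_{\rm max}$ as the maximum of $M$ over $h_c\in\mathcal I$ at fixed $T_s$. The cold mass lies below $M_*$ by at least a multiple of $(h_c-h_*)^2$. The thermal term in Eq.~\eqref{eq:MZ} differs from its value at $h_*$ by $O(\tau^{7/2}|h_c-h_*|)$. Moving away from $h_*$ can thus raise their sum by no more than $O(\tau^7)$, and
\begin{equation}\label{eq:Mmax}
 M_{\rm max}=M_*+K_*W+O(\tau^4)\,,\qquad K_*=4\pi R_*^3\,\frac{(1-2C)(4-7C)}{C^2}\,.
\end{equation}
From here on $C$ and $z$ refer to the cold limiting star. Together with Eq.~\eqref{eq:W} this proves Eq.~\eqref{eq:main}. The shift is positive, since $C<1/2$.

As the estimates are uniform in $h_c$, the leading term is the same along any sequence on which $\tau(h_c)/\tau(h_*)$ is bounded and tends to $1$ for $h_c\to h_*$ and $\tau\to0$. This includes sequences of fixed central temperature and of fixed redshifted temperature.

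For the HF gas we can go further, because the error in Eq.~\eqref{eq:response} is then $O(\tau^6)$. The integral in that equation is evaluated in Eq.~\eqref{eq:HFint}, and Eq.~\eqref{eq:K} gives
\begin{equation}
 2K'(0)+8K(0)=-4K(0)\,\frac{10-38C+35C^2}{C(4-7C)}\,.
\end{equation}
Maximizing as before, we obtain
\begin{equation}\label{eq:MmaxHF}
 M_{\rm max}^{\rm HF}=M_*+K_*\tau P_s\left[2\zeta(7/2)
 -8\Sigma\,\frac{10-38C+35C^2}{C(4-7C)}\,\frac{a}{\lambda_s}\,\tau+o(\tau^{3/2})\right],
\end{equation}
where
\begin{equation}\label{eq:Sigma}
 \Sigma=\sum_{j,k\ge1}\frac{1}{(jk)^{3/2}(j+k)^2}\approx0.40\,.
\end{equation}
Thus $T_s^{7/2}$ is the only power of temperature below $T_s^5$ in the Hartree-Fock mass limit.

For numerical estimates we restore units and write the leading term as
\begin{equation}
 \frac{M_{\rm max}-M_*}{M_*}\simeq\mathcal A\,\frac{amc}{\hbar}\left(\frac{k_BT_s}{mc^2}\right)^{7/2},\qquad
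 \mathcal A=\sqrt{\frac2\pi}\,\alpha\,\frac{R_*^2}{\ell^2}\,\frac{(1-2C)(4-7C)}{C^3}\,.
\end{equation}
The cold values quoted in Section~\ref{sec:intro} give $C=0.214$ and $\mathcal A\approx9.5\times10^2$ for the HF gas, and $C=0.160$ and $\mathcal A\approx6.4\times10^3$ for the Bogoliubov gas. With the parameters of Ref.~\cite{GP}, $m=2m_n$ and $a=1\,$fm, we have $M_*\approx0.58\,M_\odot$ and
\begin{equation}
 M_{\rm max}^{\rm HF}\simeq M_*\left[1+5.9\times10^{-5}\left(\frac{T_s}{10^{11}\,{\rm K}}\right)^{7/2}\right].
\end{equation}
At $4\times10^{11}\,$K this is an increase of less than one percent, and the second term in Eq.~\eqref{eq:MmaxHF} is less than a tenth of the first. The fit of Ref.~\cite{GP} gives a decrease of about five percent at that temperature. The smallness of the shift is in line with the insensitivity seen in Refs.~\cite{Lat,Qui,Asw}, although those works use different thermal profiles.

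\subsection{Maximum particle number and cooling}

Along the cold sequence $dM_0=mz\,dN_0$ \cite{HTWW}, so $N_0$ has its strict maximum $N_*$ at $h_*$ as well. Since Eq.~\eqref{eq:N} is uniform in $h_c$,
\begin{equation}\label{eq:Nmax}
 N_{\rm max}=N_*+\frac{2\pi R_*^3\,z\,(8-19C)}{mC^2}\,\alpha\,\tau P_s+o(\tau^{7/2})\,.
\end{equation}
The shift is positive for $C<8/19$, which both gases satisfy by a wide margin. Warm equilibria with $N_*<N<N_{\rm max}$ therefore exist, and they have no cold counterpart on the sequence. If such a star cools at fixed particle number, its branch of equilibria ends at the temperature where $N_{\rm max}=N$, which is proportional to $(N-N_*)^{2/7}$. This is the criterion for delayed collapse known from proto-neutron stars \cite{Bom}. Equation~\eqref{eq:Nmax} gives the width of the corresponding window for condensate stars.

\subsection{Other equations of state}

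Equation~\eqref{eq:Mmax} holds for any matter with the cold behavior described in Section~\ref{sec:eq} and the properties (i)--(iii). This is useful because the core of a star of neutron pairs has $na^3$ of order unity, where neither of our two gases is accurate. Suppose in addition that $\delta p(\tau\xi)/P_s$ tends to a function $D(\xi)$ at fixed $\xi$. Dominated convergence, based on Eq.~\eqref{eq:bound}, then gives Eq.~\eqref{eq:main} with $\alpha=\int D\,d\xi$ and an error $o(\tau^{7/2})$.

For a superfluid whose only gapless mode is the phonon, the bounds at $h\gg\tau$ express Landau's law $\delta p\simeq\pi^2T^4/90c_s^3$, with $c_s^2\simeq h$ near the surface. At $h\sim\tau$ one has $na^3\sim(a/\lambda_s)^2$, so a Bose fluid with purely repulsive interactions is dilute there, however dense the core may be. In this limit the Bogoliubov form of the free energy has been established rigorously for a class of repulsive potentials \cite{H1,H2}. Granting Landau's law and the Bogoliubov limit for $D$, the value $\alpha=4\zeta(7/2)$ therefore also applies to stars with strongly correlated cores. This extension is conditional, since we have verified the required properties only for the two gases of Section~\ref{sec:pressure}.

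\section{Conclusions and Outlook}
\label{sec:concl}

We have derived the low-temperature behavior of the mass limit of a condensate star from the turning point of its relativistic equilibrium sequence, with the temperature profile that equilibrium demands. The limit rises as $T_s^{7/2}$, with the closed coefficient of Eq.~\eqref{eq:main}, and the maximum particle number rises with it. The $T^{3/2}$ law of Ref.~\cite{GP} survives as a statement about the edge of the condensate. The calculation is possible because the structure equations can be written without the energy density, and because the thermal pressure is concentrated where the response of the star follows from the Schwarzschild solution.

The results are asymptotic for $T_s\to0$. They do not reach the maximum temperature reported in Ref.~\cite{Marks}, nor stars supported by gradient energy. We have used the turning point to define the limit and have not analyzed oscillation modes or the collapse itself. A natural next step is rotation, for which the surface term becomes an integral over a deformed surface.

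\appendix

\section{Thermal pressure of the two gases}

\subsection{Hartree-Fock gas}

We introduce
\begin{equation}
 \xi=\frac{\mu-m}{T}\,,\qquad\gamma=\frac{g}{T\lambda^3}=\frac{2a}{\lambda}\,,\qquad\nu=\lambda^3n_{\rm th}\,,\qquad
 L_\sigma(x)=\sum_{j\ge1}\frac{e^{-jx}}{j^\sigma}\,,
\end{equation}
and write $u_+=\max(u,0)$. For the ideal gas, $\nu=L_{3/2}(x)$ and $\varphi=-x\nu-L_{5/2}(x)$ with $x\ge0$, and $\varphi$ is constant for $\nu\ge\zeta(3/2)$. The maximum over $n_c$ in Eq.~\eqref{eq:PHF} lies at $gn_c/T=(\xi-2\gamma\nu)_+$. After subtraction of the cold pressure we obtain $\delta p=(T/\lambda^3)D(\xi,\gamma)$ with
\begin{equation}\label{eq:D}
 D=\max_{\nu\ge0}\big[-|\xi|\nu-\varphi(\nu)+Y\big]\,,\qquad
 Y=\begin{cases}-\gamma\nu^2\,,&\xi\le0\,,\\[2pt]
 \gamma\nu^2-(2\gamma\nu-\xi)_+^2/2\gamma\,,&\xi>0\,.\end{cases}
\end{equation}
In both cases $|Y|\le\gamma\nu^2$ and $|\partial_\gamma Y|\le\nu^2$. The derivative of the bracket with respect to $\nu$ is $x-|\xi-2\gamma\nu|$. Every maximizer therefore satisfies
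\begin{equation}\label{eq:stat}
 x=|\xi-2\gamma L_{3/2}(x)|\ge|\xi|-2\gamma\zeta(3/2)\,,
\end{equation}
so that $\nu\le{\rm const}\cdot e^{-|\xi|}$ for bounded $\gamma$. It follows that $D$ is Lipschitz continuous, with
\begin{equation}\label{eq:Dbounds}
 0<D\le{\rm const}\cdot e^{-|\xi|}\,,\qquad|\partial_\gamma D|\le{\rm const}\cdot e^{-2|\xi|}\,.
\end{equation}
For $\gamma\to0$ at fixed $\xi\ne0$,
\begin{equation}\label{eq:Dlimit}
 D\to L_{5/2}(|\xi|)\,,\qquad\partial_\gamma D\to{\rm sgn}(\xi)\,L_{3/2}(|\xi|)^2\,.
\end{equation}

In the star $\xi=(1-e^{-h})/\tau$, so Eq.~\eqref{eq:Dbounds} implies the bound \eqref{eq:bound}. The pressure is convex in $T$, being the maximum, over $n_c$ and the occupation numbers, of an expression linear in $T$. This gives (i). In the ranges of (ii) and (iii) we have $|\xi|\ge{\rm const}/\tau$. There Eq.~\eqref{eq:stat} has a unique smooth solution, and $D$ and its derivatives are exponentially small, which gives (ii) and (iii).

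Next we show that the interaction nearly drops out of the integral of $D$. The solutions of Eq.~\eqref{eq:stat} form a curve with a normal and a condensed branch,
\begin{align}
 \xi&=-x+2\gamma L_{3/2}\,,& D&=L_{5/2}+\gamma L_{3/2}^2-\xi_+^2/2\gamma&&\text{(normal)}\,,\\
 \xi&=x+2\gamma L_{3/2}\,,& D&=L_{5/2}-\gamma L_{3/2}^2&&\text{(condensed)}\,,
\end{align}
which join at $x=0$, $\xi=\xi_c=2\gamma\zeta(3/2)$. Using $dL_\sigma/dx=-L_{\sigma-1}$, the integral of $D\,d\xi$ along the whole curve is
\begin{align}
 &\int_0^\infty\Big[(L_{5/2}+\gamma L_{3/2}^2)(1+2\gamma L_{1/2})
 +(L_{5/2}-\gamma L_{3/2}^2)(1-2\gamma L_{1/2})\Big]dx-\frac{\xi_c^3}{6\gamma}\nonumber\\
 &\qquad=2\zeta(7/2)+\tfrac43\gamma^2\zeta(3/2)^3-\tfrac43\gamma^2\zeta(3/2)^3=2\zeta(7/2)\,.
\end{align}

On the normal branch $\xi$ is monotonic. On the condensed branch it is convex in $x$, and $L_{1/2}\le\sqrt{\pi/x}$ gives $\xi\ge\xi_c+x-4\gamma\sqrt{\pi x}\ge\xi_c-4\pi\gamma^2$. The curve is thus single-valued except in a window of width at most $4\pi\gamma^2$ below $\xi_c$, which it covers three times. Along the curve $dD/d\xi$ equals $L_{3/2}-\xi_+/\gamma$ or $-L_{3/2}$ and is bounded, so $D$ varies by $O(\gamma^2)$ in the window. Selecting the stable branch changes the integral by $O(\gamma^4)$, and hence
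\begin{equation}\label{eq:sumrule}
 \int_{-\infty}^\infty D(\xi,\gamma)\,d\xi=2\zeta(7/2)+O(\gamma^4)\,.
\end{equation}
The phase transition lies in the same window, at $\xi=\xi_c+O(\gamma^2)$. This gives the value of $h_e$ used in Eq.~\eqref{eq:Rc}.

Finally, in the star $T/\lambda^3=P_se^{5h/2}$, $\gamma=\gamma_se^{h/2}$ with $\gamma_s=2a/\lambda_s\propto\tau^{1/2}$, and $dh=\tau e^hd\xi$. Therefore
\begin{equation}
 \int_{-b}^bK\,\delta p\,dh=\tau P_s\int K(h)\,e^{7h/2}\,D\big(\xi,\gamma_se^{h/2}\big)\,d\xi\,.
\end{equation}
We insert $Ke^{7h/2}=K(0)+[K'(0)+\frac72K(0)]\tau\xi+O(\tau^2\xi^2)$ and use Eqs.~\eqref{eq:Dbounds} and \eqref{eq:Dlimit} with dominated convergence. Note that $\int_0^\infty xL_{3/2}^2\,dx=\Sigma$. Since $D(\xi,0)$ is even, $\int\xi D(\xi,\gamma_s)\,d\xi=2\gamma_s\Sigma+o(\gamma_s)$. The variation of $\gamma$ across the layer adds $K(0)\gamma_s\tau\Sigma+o(\gamma_s\tau)$. With Eq.~\eqref{eq:sumrule} we arrive at
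\begin{equation}\label{eq:HFint}
 \int_{-b}^bK\,\delta p\,dh=\tau P_s\Big\{2\zeta(7/2)K(0)+\big[2K'(0)+8K(0)\big]\Sigma\,\gamma_s\tau+o(\tau^{3/2})\Big\}\,.
\end{equation}
Replacing $K$ by $1$ gives Eq.~\eqref{eq:W} for the HF gas.

\subsection{Bogoliubov gas}

Here we measure energies and momenta in units of $m$. For $\mu>1$, Eq.~\eqref{eq:spec} implies
\begin{equation}\label{eq:product}
 \omega_+^2\omega_-^2=k^2\big[k^2+2(\mu^2-1)\big]\,.
\end{equation}
In the range of (ii), $\omega_-/k$ is therefore bounded away from zero and has bounded derivatives with respect to $h$. Rescaling $k$ by $\tau$ in Eq.~\eqref{eq:PB} gives (ii) with $\eta=\tau^4$, the upper branch being exponentially suppressed. Property (iii) follows from the gap $\omega_-/T\ge(e^{b}-1)/\tau$ for $h\le-b$. The pressure is convex in $T$ because the spectrum does not depend on $T$. It is Lipschitz continuous in $h$ because the $h$-derivative of the integrand is $O(k^{-2})$ for $k\to0$.

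In the layer put $t=k^2/2\tau$ and $\xi=h/\tau$, and define
\begin{equation}
 E(t,\xi)=\begin{cases}t+|\xi|\,,&\xi\le0\,,\\ \sqrt{t(t+2\xi)}\,,&\xi>0\,,\end{cases}\qquad
 D_{\rm B}(\xi)=-\frac2{\sqrt\pi}\int_0^\infty\sqrt t\,\ln\big(1-e^{-E}\big)\,dt\,.
\end{equation}
Since $E\ge\max(t,\sqrt{2|\xi|t})$, both $D_{\rm B}$ and $\int\sqrt t\,e^{-E/8}dt$ are bounded by a multiple of $(1+|\xi|)^{-3/2}$.

For $k$ below a small fixed $k_0$ we have $\omega_-/T=E\,(1+\theta)$ with $\theta=O(|h|+k^2)$. For $h\le0$ this is immediate, and for $h>0$ it follows from Eq.~\eqref{eq:product} and $\omega_+^2=4+O(h+k^2)$. We take $b$ and $k_0$ small enough that $|\theta|\le1/2$. Because $x/(e^x-1)\le e^{-x/2}$, dropping $\theta$ changes the logarithm in Eq.~\eqref{eq:PB} by $O(|\theta|e^{-E/4})$. Furthermore $k^2\le2\tau E$ and $T=\tau[1+O(h)]$, and all other modes are exponentially suppressed. Hence
\begin{equation}
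 \delta p=P_sD_{\rm B}(h/\tau)+O\Big(\tau^{5/2}\,\frac{|h|+\tau}{(1+|h|/\tau)^{3/2}}\Big)\,.
\end{equation}
This proves the bound \eqref{eq:bound}. The error term and the tails $|h|>b$ of the first term each integrate to $O(\tau^4)$, so Eq.~\eqref{eq:W} holds with $\alpha_{\rm B}=\int D_{\rm B}\,d\xi$.

This last integral is a count of boundary states of the kind met in trapped gases \cite{GPS}. The weight of the states with $E(t,\xi)<u$ is
\begin{equation}
 \int_0^u\sqrt t\,\Big[(u-t)+\frac{u^2-t^2}{2t}\Big]dt=\Big(\frac4{15}+\frac45\Big)u^{5/2}=\frac{16}{15}\,u^{5/2}\,,
\end{equation}
where the two terms come from the atmosphere and from the condensed side. An integration by parts then gives
\begin{equation}
 \alpha_{\rm B}=\frac2{\sqrt\pi}\,\frac{16}{15}\int_0^\infty\frac{u^{5/2}\,du}{e^u-1}=4\zeta(7/2)\,.
\end{equation}

\end{document}
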